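# Constraining solar and atmospheric sterile admixtures with current nucleosynthesis data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the sterile admixture in solar and atmospheric oscillations for any number of light sterile neutrinos, with arbitrary mixing angles and phases. Within the standard damping form of the kinetic equations, we prove a lower bound on sterile production in the early Universe. It needs no weak-mixing or adiabatic approximation and holds through any sequence of resonances. We combine it with the 2026 helium measurement, assuming a standard thermal history below 20 MeV. If the extra states are separated from the known ones by at least $0.1\ \mathrm{eV}^2$, the solar fraction $\eta_s$ and the atmospheric fraction $1-d_s$ are both below 0.18% at 99% C.L. They stay below 2.3% for separations as small as the atmospheric splitting. With no condition on the splittings, the vacuum $\nu_\mu\to\nu_s$ probability is below 13% up to the first oscillation maximum, and the restricted atmospheric scheme has $1-d_s\le4.1\%$.

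## I. Introduction

The recent measurement of primordial helium with the Large Binocular Telescope has fixed the number of neutrino species at nucleosynthesis to about 3% [1,2]. This leaves little room for sterile neutrinos in solar or atmospheric oscillations, because the same mixing acts in the primordial plasma.

Maltoni, Schwetz, Tórtola and Valle [3] determined the allowed sterile admixtures from oscillation data in a four-neutrino framework. At 99% C.L. they found $\eta_s\le0.44$ for solar neutrinos and $1-d_s\le0.35$ for atmospheric neutrinos. The second limit becomes 0.16 if $\nu_\mu$ is confined to the atmospheric mass states. For one eV-scale state, atmospheric data now reach about 5% on individual mixing elements [4,5].

Cosmology has long been known to be more sensitive [6]. However, existing calculations treat one sterile state [7–11] or two [12]. They rely on numerical scans, or on separate approximations for resonant and non-resonant production. They leave open whether many states, with large angles, degeneracies or interfering resonances, could give a sizable admixture while producing few sterile neutrinos.

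Here we show that this cannot happen in the standard plasma. A single function of the mixing matrix bounds the primordial yield from below and the sterile admixtures from above. The resulting limits rest on cosmological assumptions that Ref. [3] does not need. The central inequality is exact within the kinetic equation stated below, while its conversion into numbers uses further approximations that we list. No simulation or fit is performed.

The paper is organized as follows. In Sec. II A we derive the inequality, and in Secs. II B–D we confront it with the data and with earlier calculations. Sections III and IV give the consequences for solar and atmospheric neutrinos. Section V contains our conclusions.

## II. Primordial neutrinos

### A. Active-sterile oscillations in the early Universe

Consider three active and $N$ sterile flavors. Let $M$ be the mass-squared matrix, with eigenvalues $m_k^2$, and put $\Delta_{kl}=m_k^2-m_l^2$. Let $S$ be the projector on the sterile flavors and $A=1-S$. In the mass basis $S_{kl}=\sum_sU^*_{sk}U_{sl}$. For any mass-squared scale $x>0$ we define

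$$
W(x)=\sum_{k<l}\omega_{kl}\,|S_{kl}|^2,\qquad \omega_{kl}=\min\left(1,\frac{\Delta_{kl}^2}{x^2}\right). \tag{1}
$$

This measures the active-sterile mixing carried by splittings of order $x$ or larger. It is non-increasing in $x$ and does not depend on the basis chosen among degenerate states. It is at most $\frac12\mathrm{Tr}A^2=3/2$.

At fixed $y=p/T$ the density matrix obeys, in the damping approximation [13],

$$
\dot\rho=-i\left[\frac{M}{2p}+V,\rho\right]-\frac12\{\Gamma,\rho-f\},\qquad f=\frac1{e^y+1}. \tag{2}
$$

The Hermitian potential $V$ and the collision rate $\Gamma$ act only on the active flavors. We start at time $t_0$ from $\rho=fA$, and follow the number of extra species $n=\mathrm{Tr}\rho/f-3$.

We need only two properties of the medium. With $K=V-i\Gamma/2$, they are

$$
\Gamma\ge\gamma A,\qquad K^\dagger K\le \frac{w^2}{\gamma}\,\Gamma . \tag{3}
$$

Here $\gamma(t)$ and $w(t)$ are positive functions such that $\beta=\gamma/w$ is constant and $pw$ is monotonic.

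Our main result is that **for every $N$, every $M$ and every $x>0$,**

$$
n(t)\ge1-\exp\left[-F\,W(x)+\beta\sqrt{3W(x)}\right],\qquad
F=\int_{t_0}^t\frac{\gamma\,dt'}{(1+2pw/x)^2}. \tag{4}
$$

The derivation has three steps. We write $\|Y\|^2=\mathrm{Tr}\,Y^\dagger Y$.

*Step 1: the yield is bounded by a determinant.* Let $\Phi(t)$ be the $(3+N)\times N$ matrix solving

$$
i\dot\Phi=(M/2p+K)\Phi ,
$$

whose columns at $t_0$ are the sterile flavor states. Then $\rho=f(1-\Phi\Phi^\dagger)$ solves Eq. (2).

The matrix $C=\Phi^\dagger\Phi$ is invertible, starts at the identity and obeys $\dot C=-\Phi^\dagger\Gamma\Phi$. Its eigenvalues $c_j$ therefore lie in $(0,1]$. Let $\Pi=\Phi C^{-1}\Phi^\dagger$ be the rank-$N$ projector on the columns of $\Phi$. Liouville's formula gives $d\ln\det C/dt=-\mathrm{Tr}(\Gamma\Pi)$. Hence

$$
n=\sum_j(1-c_j)\ge1-\prod_jc_j=1-\exp\left(-\int\gamma q\,dt'\right),\qquad q\equiv\frac{\mathrm{Tr}(\Gamma\Pi)}{\gamma}. \tag{5}
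$$

It remains to show that $q$ cannot stay small. Since $\Pi$ and $S$ have the same rank, the first condition in Eq. (3) gives

$$
\|\Pi-S\|^2=2\,\mathrm{Tr}(A\Pi)\le2\min(q,3). \tag{6}
$$

Differentiating the definition of $\Pi$, we find

$$
\dot\Pi=-\frac{i}{2p}[M,\Pi]+D+D^\dagger,\qquad D=-i(1-\Pi)K\Pi . \tag{7}
$$

Because $D^2=0$, the second condition in Eq. (3) gives

$$
\|D+D^\dagger\|^2=2\|D\|^2\le2\,\mathrm{Tr}(K^\dagger K\Pi)\le2w^2q . \tag{8}
$$

*Step 2: the mass matrix drives $\Pi$ away from $S$.* Define two constant Hermitian matrices in the mass basis,

$$
G_{kl}=\omega_{kl}S_{kl},\qquad X_{kl}=-i\,G_{kl}/\Delta_{kl},
$$

with $X_{kl}=0$ when $\Delta_{kl}=0$. By construction $i[M,X]=G$. Using $\omega_{kl}\le1$ and $\omega_{kl}\le\Delta_{kl}^2/x^2$, we have

$$
\mathrm{Tr}(GS)=2W,\quad \mathrm{Tr}(XS)=0,\quad \|G\|^2\le2W,\quad \|X\|^2\le2W/x^2. \tag{9}
$$

The second relation follows from the antisymmetry of $\Delta_{kl}$.

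Now set $z=\mathrm{Tr}(X\Pi)=\mathrm{Tr}[X(\Pi-S)]$. It vanishes at $t_0$, and Eqs. (6) and (9) give $x|z|\le2\sqrt{3W}$. From Eq. (7),

$$
2p\,\dot z=2W+\mathrm{Tr}[G(\Pi-S)]+2p\,\mathrm{Tr}[X(D+D^\dagger)].
$$

We apply the Cauchy–Schwarz inequality to both traces and use Eqs. (6), (8) and (9). With $R=1+2pw/x$, this yields

$$
2p\,\dot z\ \ge\ 2W-2R\sqrt{Wq}\ \ge\ W-R^2q . \tag{10}
$$

*Step 3: integration over time.* Multiplying Eq. (10) by $\gamma/R^2$ and integrating gives

$$
\int\gamma q\,dt'\ge FW-\int\kappa\,x\dot z\,dt',\qquad
\kappa=\frac{\beta u^2}{(1+u^2)^2},\qquad u^2=\frac{2pw}{x}. \tag{11}
$$

Since $u$ is monotonic, $\kappa$ has a single maximum, of height at most $\beta/4$. Its final value plus its total variation is therefore at most $\beta/2$. Integrating by parts with $z(t_0)=0$ then gives

$$
\left|\int\kappa\,x\dot z\,dt'\right|\le\frac\beta2\cdot2\sqrt{3W}.
$$

Inserting this in Eqs. (11) and (5) proves Eq. (4).

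The same bound holds for antineutrinos, since $W$ is unchanged by $M\to M^*$. An initial sterile population only increases $n$. The division by mass splittings in Step 2 is borrowed from the perturbation theory of invariant subspaces [14], and the use of an auxiliary functional such as $z$ from the theory of hypocoercivity [15].

### B. Data and analysis

We assume that the Universe was radiation dominated from $T_0=20$ MeV downwards. All neutrinos are taken to be stable and relativistic through nucleosynthesis ($m_k\lesssim10$ keV), and to have only Standard Model interactions. We also assume that lepton asymmetries, whether primordial or generated by oscillations [16], are negligible.

We take the plasma properties from Sec. 2 of Ref. [7], choosing the smaller of its two sets of collision rates. In units of $G_F^2pT^4$ they are

$$
V_e=-83.6,\quad V_{\mu,\tau}=-23.3,\qquad \Gamma_e=1.13,\quad\Gamma_{\mu,\tau}=0.79 .
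$$

The expansion rate is $H=4.46\times10^{-22}\,T^2/\mathrm{MeV}$.

In the same units Eq. (3) holds with $\gamma=0.79$ and $w=70$. We call this the *general* case. If $\nu_e$ is *decoupled*, as in the atmospheric analysis of Ref. [3], the proof applies to the remaining flavors with $w=23.4$.

Write $u=y(T/T_x)^3$. Then $\gamma\,dt=-0.0803\,(T_x/\mathrm{MeV})^3du$. Let $F_\infty$ be the value of $F$ for the full range $0<u<\infty$, which does not depend on $y$. With $x$ in $\mathrm{eV}^2$ we obtain

$$
\begin{array}{llll}
\text{general:} & T_x^3=7250\sqrt x\ \mathrm{MeV}^3, & F_\infty=457\sqrt x, & \beta=0.0113,\\
\text{decoupled:} & T_x^3=12530\sqrt x\ \mathrm{MeV}^3, & F_\infty=791\sqrt x, & \beta=0.0338 .
\end{array} \tag{12}
$$

Equation (2) refills the active states at the full collision rate. At a few MeV this overestimates the gain in total neutrino energy, which has to come from the $e^\pm$ plasma. We correct for this in linear response, using the kinetic-equilibrium approximation of Sec. 3.2 of Ref. [7].

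The annihilation rate is $\Gamma_{\rm ann}=16(g_L^2+g_R^2)G_F^2T^5/\pi^3$, with $g_L^2+g_R^2=0.28$ on average over flavors. A deficit shared by neutrinos and antineutrinos decays at the rate $2\Gamma_{\rm ann}$. A neutrino removed at temperature $T$ is thus eventually replaced with probability

$$
r(T)=1-e^{-T^3/T_d^3},\qquad T_d^3=34\ \mathrm{MeV}^3 .
$$

We use the more conservative value $T_d^3=50\ \mathrm{MeV}^3$, to allow for Fermi blocking and for incomplete sharing among flavors. The excess radiation is then

$$
\Delta N_{\rm eff}=\left\langle\int r\,dn\right\rangle=\left\langle\int_0^{T_0}n\,r'(T)\,dT\right\rangle . \tag{13}
$$

The brackets average over $y$ with weight $y^3f$, so that $\langle y\rangle=4.11$ and $\langle y^{-3}\rangle=0.122$.

Equation (4) and $n\ge0$ imply $n\ge1-e^{-FW}-\beta\sqrt{3W}$. By concavity, $1-e^{-FW}\ge(F/F_\infty)(1-e^{-F_\infty W})$. Equation (13) therefore gives

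$$
\Delta N_{\rm eff}\ge\epsilon\left(1-e^{-F_\infty W}\right)-\beta\sqrt{3W},\qquad
\epsilon=\frac4\pi\left\langle\int_0^{u_0}\frac{r\,du}{(1+u^2)^2}\right\rangle, \tag{14}
$$

where $u_0=y(T_0/T_x)^3$.

To bound $\epsilon$, note that the omitted range $u>u_0$ contributes at most $1/(3u_0^3)$ to the integral. Moreover,

$$
\int_0^\infty \frac{e^{-u/b}\,du}{(1+u^2)^2}=\int_0^\infty dv\,e^{-v}\int_0^{bv}\frac{du}{(1+u^2)^2}
$$

is concave in $b=yT_d^3/T_x^3$. Jensen's inequality then gives

$$
\epsilon\ge1-\frac4\pi\int_0^\infty\frac{e^{-\lambda u}\,du}{(1+u^2)^2}-0.052\left(\frac{T_x}{T_0}\right)^9,\qquad
\lambda=\frac{T_x^3}{4.11\,T_d^3}. \tag{15}
$$

The integral equals $[\mathsf f(\lambda)+\lambda\,\mathsf g(\lambda)]/2$, where $\mathsf f$ and $\mathsf g$ are the tabulated auxiliary functions of the sine and cosine integrals [17].

As data we use $N_{\rm eff}=2.976\pm0.093$, obtained from helium and deuterium alone [2]. This value applies even if the extra states are non-relativistic at recombination. A Gaussian likelihood, with a flat prior on $\Delta N_{\rm eff}=N_{\rm eff}-3.044\ge0$, gives

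$$
\Delta N_{\rm eff}\le0.117\ \ (90\%\ \text{C.L.}),\qquad \Delta N_{\rm eff}\le0.20\ \ (99\%\ \text{C.L.}). \tag{16}
$$

An unreplaced $\nu_e$ deficit raises the helium yield further [7]. We ignore this effect, which would strengthen our limits.

### C. Results and discussion

Table I shows the limits on $W$ that follow from Eqs. (14)–(16). As an example, take $x=2.4\times10^{-3}\ \mathrm{eV}^2$ in the general case. Then $F_\infty=22.4$ and $\lambda=1.73$. The integral in Eq. (15) is 0.374, so $\epsilon\ge0.524$. The right-hand side of Eq. (14) reaches 0.20 at $W=0.022$ and stays above that value up to $W=3/2$.

| $x\ [\mathrm{eV}^2]$ | $\epsilon$, general | $W_{\max}$, general | $\epsilon$, decoupled | $W_{\max}$, decoupled |
|---|---|---|---|---|
| $1.0\times10^{-3}$ | 0.41 | 0.048 | 0.55 | 0.019 |
| $1.5\times10^{-3}$ | 0.46 | 0.033 | 0.60 | 0.014 |
| $2.4\times10^{-3}$ | 0.52 | 0.022 | 0.66 | 0.0097 |
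| $10^{-2}$ | 0.70 | 0.0075 | 0.81 | 0.0037 |
| $10^{-1}$ | 0.89 | 0.0018 | 0.93 | 0.0010 |
| $1$ | 0.92 | 0.00054 | – | – |

*Table I. Lower bound (15) on $\epsilon$ and 99% C.L. upper limit on $W(x)$, for any number of sterile neutrinos.*

The confidence level refers to the abundance data only. It does not include the errors of the damping approximation and of the refill model. We have also neglected muons in the plasma, and the feedback of the conversion on the plasma and on the expansion.

The refill model matters mainly at small $x$. Changing $T_d^3$ to 34 or $100\ \mathrm{MeV}^3$ moves the entry 0.022 to 0.018 or 0.039. For $x\ge0.1\ \mathrm{eV}^2$ the same change has an effect below 20%.

### D. Comparison with other groups

Take one sterile state lying a distance $x$ above $\nu_\mu$ and mixed with it by a small angle $\theta$. Then $W=\frac14\sin^22\theta$, and in the decoupled case

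$$
FW\simeq\int dt\,\frac{\Gamma_\mu}{4}\,\frac{\sin^22\theta}{(1+2p|V_\mu|/x)^2}.
$$

This is the known non-resonant yield, obtained by integrating Eq. (36) of Ref. [7] at small $\theta$. The coefficient $F$ in Eq. (4) is therefore essentially optimal. In the general case it is only 24% below the value attained by $\nu_e$–$\nu_s$ mixing. Up to the small term in $\beta$, Eq. (4) turns this two-flavor estimate into a lower bound for every $3+N$ scheme.

Reference [9] scanned 3+1 schemes with splittings from $10^{-5}$ to $10^2\ \mathrm{eV}^2$ and two non-zero sterile angles. References [10,11] included all three angles, and Ref. [11] found $|U_{\alpha4}|^2\lesssim10^{-3}$ for each flavor after marginalizing over the mass. For a specified 3+1 model such numerical solutions are more precise than our bound. The advance here is that a single limit covers all $N$, all angles and phases, and all orderings, with no prior on any of them.

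## III. Solar neutrinos

### A. Active-sterile solar neutrino oscillations

Following Ref. [18], the solar sterile fraction is the sterile content of the solar pair,

$$
\eta_s=S_{11}+S_{22}.
$$

If $\nu_e$ lies within this pair, it oscillates into a state that is sterile with probability $\eta_s$, as in Ref. [3].

Let $I$ be any set of mass states, and let $B=(S_{kl})_{k,l\in I}$. Since $S^2=S$,

$$
\sum_{k\in I,\ l\notin I}|S_{kl}|^2=\mathrm{Tr}B-\mathrm{Tr}B^2\ge\mathrm{Tr}B\,(1-\mathrm{Tr}B).
$$

Suppose that every state outside $I$ is at least $x$ away from every state in $I$. Then each term on the left enters Eq. (1) with weight one, and

$$
\mathrm{Tr}B\,(1-\mathrm{Tr}B)\le W(x). \tag{17}
$$

### B. Results and discussion

First take $I=\{1,2\}$, so that $\mathrm{Tr}B=\eta_s$. The state $\nu_3$ is a distance $\Delta m^2_{\rm ATM}\simeq2.4\times10^{-3}\ \mathrm{eV}^2$ from this pair. We discard the branch $\eta_s\gtrsim1$ of Eq. (17), which describes the purely sterile conversion excluded by SNO [19]. If no extra state is closer to the solar pair than $\nu_3$ is, then

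$$
\eta_s\le0.023\qquad(99\%\ \text{C.L.}). \tag{18}
$$

Extra states degenerate with $\nu_3$ are allowed here. If they approach the solar pair to within $10^{-3}\ \mathrm{eV}^2$, but no closer, the limit is 0.051.

Next take $I=\{1,2,3\}$. The trace is now the total non-unitarity of the three-neutrino mixing matrix,

$$
\xi=\sum_{k\le3}S_{kk}=\sum_{\alpha=e,\mu,\tau}\ \sum_{j>3}|U_{\alpha j}|^2\ \ge\eta_s .
$$

We take $\xi<1/2$, since $\nu_{1,2,3}$ are the mostly active states. Let $g$ be their smallest distance from the extra states. At 99% C.L.,

$$
\xi\le0.023,\ \ 0.0076,\ \ 0.0018,\ \ 0.00054
\quad\text{for}\quad g\ge2.4\times10^{-3},\ \ 10^{-2},\ \ 10^{-1},\ \ 1\ \mathrm{eV}^2 . \tag{19}
$$

Some separation is unavoidable in a limit on $\eta_s$. If $\nu_2$ belongs to a pseudo-Dirac pair, then $\eta_s=1/2$, while $W\to0$ as the splitting vanishes.

### C. Comparison with other groups

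Reference [3] found $\eta_s\le0.44$ at 99% C.L., or 0.61 with a free boron flux. Later fits including KamLAND gave $\eta_s\le0.09$ at $1\sigma$ [20] and $\eta_s\le0.25$ at 99% C.L. [21]. Recent solar analyses bound the single element $|U_{e4}|^2$ at the level of a few percent [22].

These analyses assume one extra state at the short-baseline scale. In that regime Eq. (19) gives $\eta_s\le0.0018$ for any $N$. Equation (18) is ten times stronger than the limit of Ref. [21] and extends down to the atmospheric splitting. Neither limit uses a solar model.

## IV. Atmospheric neutrinos

### A. Active-sterile atmospheric neutrino oscillations

The parameters $1-d_\mu$ and $1-d_s$ are the $\nu_\mu$ content and the sterile content of the two states that oscillate with $\Delta m^2_{\rm ATM}$ [3,18]. In schemes with three mostly active states, these two lie in the span of $\nu_{1,2,3}$, so

$$
1-d_s\le\xi . \tag{20}
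$$

Two further relations need no separation between the states.

For the first, let $\mathcal U=e^{-iML/2E}$ be the vacuum evolution operator. The total conversion probability from the three active flavors is $N-\mathrm{Tr}(S\,\mathcal U S\,\mathcal U^\dagger)$. Using $\sin^2\phi\le\min(1,\phi^2)$, we find

$$
\sum_\alpha P(\nu_\alpha\to\nu_s)=4\sum_{k<l}|S_{kl}|^2\sin^2\frac{\Delta_{kl}L}{4E}\le4\,W\!\left(\frac{4E}{L}\right). \tag{21}
$$

The second concerns the restricted scheme of Ref. [3], in which $d_\mu=0$ and the solar splitting is neglected. There $\nu_\mu=c\,\nu_a+s\,\nu_b$, where $c=\cos\theta_{\rm ATM}$, $s=\sin\theta_{\rm ATM}$ and $\Delta_{ba}=\Delta m^2_{\rm ATM}$. Its oscillation partner $\nu'=-s\,\nu_a+c\,\nu_b$ has sterile fraction $\sigma=1-d_s$.

Since $S\nu_\mu=0$, we have $S_{ab}=-sc\,\sigma$. For every other mass state $l$, put $v_l=\langle\nu'|S|\nu_l\rangle$. Then

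$$
S_{al}=-s\,v_l,\qquad S_{bl}=c\,v_l,\qquad\sum_l|v_l|^2=\sigma-\sigma^2 .
$$

With $\zeta=\Delta_{la}/\Delta m^2_{\rm ATM}$, the weight of $|v_l|^2$ in $W(\Delta m^2_{\rm ATM})$ is

$$
s^2\min(1,\zeta^2)+c^2\min\left(1,(1-\zeta)^2\right)\ge s^2c^2 .
$$

This is immediate if either minimum equals one. Otherwise it follows by minimizing the quadratic in $\zeta$. Summing over $l$ and adding $|S_{ab}|^2$, we obtain, for arbitrary masses,

$$
d_\mu=0:\qquad(1-d_s)\sin^22\theta_{\rm ATM}\le4\,W(\Delta m^2_{\rm ATM}). \tag{22}
$$

The reason is that a sterile state cannot be degenerate with both $\nu_a$ and $\nu_b$. The atmospheric splitting itself therefore drives its production.

### B. Results and discussion

By Eq. (20), all limits in Eq. (19) apply to $1-d_s$ with $d_\mu$ left free. In particular,

$$
1-d_s\le0.0018\qquad(g\ge0.1\ \mathrm{eV}^2,\ 99\%\ \text{C.L.}). \tag{23}
$$

For $L/E\le520$ km/GeV, a range that includes the first oscillation maximum, we have $4E/L\ge1.5\times10^{-3}\ \mathrm{eV}^2$. Equation (21) then gives, for any spectrum,

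$$
P(\nu_\mu\to\nu_s)\le0.13\ \ \text{(general)},\qquad 0.056\ \ \text{(decoupled)} \tag{24}
$$

at 99% C.L. The corresponding 90% C.L. limits are 0.068 and 0.030.

In the restricted scheme we use $\sin^22\theta_{\rm ATM}\ge0.96$ [23]. Equation (22) then gives, again for any spectrum and at 99% C.L.,

$$
d_\mu=0:\qquad1-d_s\le0.092\ \ \text{(general)},\qquad 0.041\ \ \text{(decoupled)}. \tag{25}
$$

### C. Comparison with other groups

Equation (23) is about 200 times stronger than the limit 0.35 of Ref. [3]. The decoupled value in Eq. (25) is four times stronger than its restricted limit 0.16, and no longer requires a large sterile splitting.

IceCube DeepCore finds $|U_{\mu4}|^2<0.0534$ and $|U_{\tau4}|^2<0.0574$ at 90% C.L., for one state with $\Delta m^2_{41}\ge1\ \mathrm{eV}^2$ [4]. The non-unitarity limit $\alpha_{33}>-0.027$ [5] corresponds to a deficit of about 0.053 in the $\tau$ row. For $g\ge1\ \mathrm{eV}^2$, Eq. (19) bounds the sum over all flavors and all extra states by $5.4\times10^{-4}$.

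Neutral-current data in MINOS limit the sterile share of the disappearing $\nu_\mu$ to 22% at 90% C.L. [24]. This may be compared with our 6.8% at the first maximum, where the disappearance is nearly complete.

At small splittings, disappearance searches can be stronger than Table I for $|U_{e4}|^2$ or $|U_{\mu4}|^2$ separately [25]. They are much less sensitive to mixing with $\nu_\tau$, which contributes to both sterile fractions.

## V. Conclusions

We have proved that, within the damping form of the kinetic equations, the function $W(x)$ sets a floor on primordial sterile production for any number of sterile neutrinos and any mass matrix. The same function bounds the solar fraction, the atmospheric fraction and the vacuum conversion probability at every baseline. Adding states, tuning phases or arranging resonances therefore cannot hide these admixtures from nucleosynthesis.

With current abundance data, both fractions are below 0.18% at 99% C.L. for separations above $0.1\ \mathrm{eV}^2$. They are below 2.3% for separations above the atmospheric splitting. The atmospheric limits (24) and (25) need no separation at all.

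These numbers assume the standard thermal history and carry the theoretical uncertainties described in Sec. II C. A large lepton asymmetry, new neutrino interactions or reheating at a few MeV can evade them. In those cases oscillation experiments remain the relevant test.
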